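\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\title[Baxter's theorem with solitons and zeros on the circle]{Baxter's theorem for the $SU(2)$-valued nonlinear Fourier transform with solitons and zeros on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Baxter's theorem for the $SU(2)$-valued nonlinear Fourier transform to data $(a,b)$ for which $a^*$ vanishes in the disc or on the circle. The potential $F$ lies in a weighted $\ell^1$ space exactly when the Fourier coefficients of $a$ and $b$ do, provided that either $\|b\|_\infty<1$, or $b$ is real and the inner factor of $a^*$ is a finite Blaschke product. We determine which regular weights force $F\in\ell^1$ with no side condition at all. In the setting of quantum signal processing, we show that $b\in C^\alpha$ implies $\sum(1+|n|)^\beta|F_n|<\infty$ precisely in the range $\alpha>4\beta+1$.
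\end{abstract}

\maketitle

\section{Introduction}

Let $F=(F_n)_{n\in\Z}$ be a complex sequence with finite support. Its $SU(2)$-valued nonlinear Fourier transform (NLFT) is the pair $(a,b)$ of functions on the unit circle $\T$ given by
\[
\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix}
=\prod_{k\in\Z}\frac1{\sqrt{1+|F_k|^2}}
\begin{pmatrix}1&F_kz^k\\-\overline{F_k}z^{-k}&1\end{pmatrix},
\]
with $k$ increasing from left to right. Here $f^*(z)=\overline{f(1/\bar z)}$, and we identify the pair with the matrix. The transform extends to $\ell^2(\Z)$. One always has $|a|^2+|b|^2=1$, and $a^*$ lies in the Hardy space $H^\infty$ of the unit disc $\D$.

The basic theory is due to Tsai \cite{Tsa}. Alexis, Mnatsakanyan and Thiele \cite{AMT} identified quantum signal processing (QSP) with the case where $b$ is purely imaginary and even, meaning $b(z)=b(1/z)$. There $b$ is prescribed, and one usually takes $a^*$ outer. By \cite{ALMTW}, this determines a sequence $F\in\ell^2(\Z)$ whenever $\log(1-|b|^2)$ is integrable. We ask when $F$ is absolutely summable.

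A \emph{strong Beurling weight} is an even function $w:\Z\to[1,\infty)$ with $w(n+m)\le w(n)w(m)$ and $\log w(n)=o(|n|)$. An example is $w_\alpha(n)=(1+|n|)^\alpha$ with $\alpha\ge0$. The space $\ell^1_w$ has the norm $\sum|F_n|w(n)$, and $A_w$ is the algebra of functions $f$ on $\T$ with $\|f\|_{A_w}:=\|\hat f\|_{\ell^1_w}<\infty$. We omit the subscript when $w\equiv1$.

Mnatsakanyan \cite{Mna} proved the following counterpart of Baxter's theorem \cite{Bax}. If $F\in\ell^1_w$, then $a,b\in A_w$; and if $a^*$ is outer and $b/a^*\in A_w$, then $F\in\ell^1_w$. By \cite[Lemma 2]{Mna}, the hypothesis of the second statement says that $a,b\in A_w$ and that $a^*$ has no zero in $\overline\D$. It thus excludes solitons, which come from the inner factor of $a^*$. It also excludes $\|b\|_\infty=1$, the fully coherent regime of QSP. The quantitative results of Alexis, Mnatsakanyan and Oganesyan \cite{AMO} have the same two restrictions.

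We call $a^*$ \emph{almost outer} if its inner factor is a finite, possibly constant, Blaschke product. We call $b$ \emph{symmetric} if $b=\lambda z^mb^*$ for some $\lambda\in\T$ and $m\in\Z$. Real and purely imaginary functions are symmetric.

\begin{theorem}\label{main}
Let $w$ be a strong Beurling weight and let $(a,b)$ be the NLFT of $F\in\ell^2(\Z)$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\|b\|_\infty<1$;
\item[(b)] $b$ is symmetric and $a^*$ is almost outer.
\end{itemize}
Then $F\in\ell^1_w$ if and only if $a,b\in A_w$.
\end{theorem}

Case (a) confirms the expectation in \cite{Mna} that finite Blaschke factors can be allowed. In fact, \emph{if $b/a^*\in A_w$, then $F\in\ell^1_w$ if and only if $a^*$ is almost outer}. To see this, note that $\|b\|_\infty<1$. If $a^*$ is almost outer, then \cite[Lemma 2]{Mna}, applied to its outer factor, gives $a,b\in A_w$. If $F\in\ell^1_w$, then $a^*$ is continuous on $\overline\D$ without zeros on $\T$, hence almost outer.

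Case (b) puts no restriction on the zeros of $a$ on $\T$, so it covers all the QSP data of \cite{ALMTW}. Both cases rest on the following description of the weakest possible hypothesis on the data.

\begin{proposition}\label{crit}
Let $w$ be a strong Beurling weight and let $(a,b)$ be the NLFT of some sequence in $\ell^2(\Z)$. Then every $F\in\ell^2(\Z)$ with NLFT $(a,b)$ lies in $\ell^1_w$ if and only if $a^*$ is almost outer and
\[
b,\ b^*\in H^\infty+a^*A_w .
\]
\end{proposition}

In place of the finite section argument of \cite{Mna}, we sum a Neumann series for a Marchenko equation. For orthogonal polynomials, this route to Baxter's theorem appears in \cite{DO} and \cite{BIK}. The quotient $b/a^*$ may be unbounded here, so we replace it by a bounded function that describes only one tail of $F$. This is in the spirit of Zhou's use of truncated potentials at spectral singularities \cite{Zho}.

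The equivalence in Theorem \ref{main} is false for general data, whatever the weight.

\begin{proposition}\label{fail}
Let $w$ be a strong Beurling weight. Let $D\in A_w$ be an outer function with $D(0)>0$ and $\|D\|_\infty<1$ that has a zero on $\T$, such as $(1-z)/4$. Then there is $F\in\ell^2(\Z)\setminus\ell^1_w$ with $a^*=D$ and $b\in A_w$.
\end{proposition}

One may still hope that very smooth data force summability with no side condition. Our second theorem finds the exact amount of smoothness needed. We call $w(n)=e^{\omega(|n|)}$ a \emph{regular weight} if $\omega\in C[0,\infty)\cap C^1(0,\infty)$, $\omega(0)=0$, $\omega'$ is positive and nonincreasing with limit $0$, and $t\omega'(t)$ is nondecreasing. All positive powers of a regular weight are regular, and they are strong Beurling weights.

\begin{theorem}\label{threshold}
Let $w$ be a regular weight.
\begin{itemize}
\item[(a)] The implication $a,b\in A_w\Rightarrow F\in\ell^1$ holds for all $F\in\ell^2(\Z)$ if and only if
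\begin{equation}\label{sumA}
\sum_{n\ge1}\frac{\log w(n)}{n^{3/2}}=\infty .
\end{equation}
\item[(b)] The implication $b\in A_w\Rightarrow F\in\ell^1$ holds for all $F\in\ell^2(\Z)$ with almost outer $a^*$ if and only if
\begin{equation}\label{sumB}
\sum_{n\ge1}\Big(\frac{\log w(n)}{n}\Big)^2=\infty .
\end{equation}
\end{itemize}
In each part, if the series diverges, the conclusion improves to $F\in\ell^1_{w^\theta}$ for all $0<\theta<1$. If it converges, there is a counterexample with outer $a^*$.
\end{theorem}

Proposition \ref{fail} rules out $\theta=1$. If $\log w(n)=\sqrt n/(\log n)^p$ for large $n$, the two conditions read $p\le1$ and $p\le1/2$. Condition \eqref{sumA} is the condition of Carleson \cite{Car}, Rodr\'iguez-Salinas and Korenblum for quasianalyticity in the disc. It also underlies Pavlov's theorem on eigenvalues of non-selfadjoint Schr\"odinger operators; see \cite{Sod}.

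By Theorem \ref{threshold}, even $a,b\in C^\infty$ with outer $a^*$ does not give $F\in\ell^1$. For symmetric $b$, however, a finite amount of smoothness of $b$ alone is enough. We write $C^\alpha$ for the H\"older classes on $\T$, and note that $A_{w_\alpha}\subset C^\alpha$.

\begin{theorem}\label{decay}
Let $\beta\ge0$, and let $(a,b)$ be the NLFT of $F\in\ell^2(\Z)$, with $b$ symmetric and $a^*$ almost outer. If $b\in C^\alpha$ for some $\alpha>4\beta+1$, then
\[
\sum_{n\in\Z}(1+|n|)^\beta|F_n|<\infty .
\]
This fails for $\alpha=4\beta+1$, even if $a^*$ is outer and $b\in A_{w_\alpha}$ is purely imaginary and even.
\end{theorem}

Dong, Lin, Ni and Wang \cite{DLNW} showed that the QSP phase factors inherit the decay of $\hat b$ when $\|b\|_A$ is small, and the decay estimates of \cite{Mna} require $\|b\|_\infty<1$. An extension of this relationship to all Szeg\H o functions was anticipated in \cite[Section 1.4]{ALMTW}. Theorem \ref{decay} shows that it extends only with a loss, and it determines the loss for power weights. The analytic input is a relative of the Carleson--Jacobs and Havin--Shamoyan theorem that an outer function is at least half as smooth as its modulus; see \cite{VKM} for that subject.

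Section \ref{s:prelim} collects the facts we need about the NLFT. Theorem \ref{main} and the two propositions are proved in Section \ref{s:main}, Theorem \ref{threshold} in Section \ref{s:threshold}, and Theorem \ref{decay} in Section \ref{s:decay}.

\section{Preliminaries on the $SU(2)$-NLFT}\label{s:prelim}

We use four known facts. The first two are in \cite{Tsa,AMT}, the third is in \cite{ALMTW}, and the fourth is the multilinear estimate of \cite[Section 3.1]{Mna}.
\begin{itemize}
\item[(N1)] If $F\in\ell^2(\Z)$ has NLFT $(a,b)$, then $a^*(0)=\prod_k(1+|F_k|^2)^{-1/2}$. The sequences $(F_{n-j})_n$ and $(\overline{F_{-n}})_n$ have NLFT $(a,z^jb)$ and $(a,b^*)$, respectively.
\item[(N2)] The NLFTs of $\ell^2$ sequences supported in $[0,\infty)$ are exactly the pairs such that $a^*,b\in H^\infty$, $a^*(0)>0$, $|a|^2+|b|^2=1$, and $a^*,b$ have no common nonconstant inner factor.
\item[(N3)] If $a^*$ is outer, $a^*(0)>0$, and $b$ is measurable with $|a|^2+|b|^2=1$, then $(a,b)$ is the NLFT of a sequence in $\ell^2(\Z)$.
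\item[(N4)] If $F\in\ell^1_w$, then $\|a/a^*(0)-1\|_{A_w}+\|b/a^*(0)\|_{A_w}\le\exp(\|F\|_{\ell^1_w})-1$.
\end{itemize}

The spectrum of $f\in A_w$ is $f(\T)$ \cite[Lemma 1]{Mna}. This gives the Wiener--L\'evy theorem: $\Psi\circ f\in A_w$ whenever $\Psi$ is holomorphic near $f(\T)$. In particular, $A_w$ contains all rational functions without poles on $\T$. We also use Smirnov's theorem: if $D\in H^\infty$ is outer, $f\in L^\infty(\T)$ and $Df\in H^\infty$, then $f\in H^\infty$.

We write $a^*=\Theta D$ with $\Theta$ inner, $D$ outer and $D(0)>0$. If $a^*$ is almost outer, then $a^*A_w=DA_w$. The symbols $P_{\le n}$, $P_{>n}$ and so on denote the Fourier projections onto the indicated frequencies.

\subsection{Riemann--Hilbert factorization and symbols}
Let $(a_n,b_n)$ and $(a_{n,+},b_{n,+})$ be the NLFTs of the restrictions of $F\in\ell^2(\Z)$ to $(-\infty,n]$ and $(n,\infty)$. Then $b_n^*\in z^{-n}H^\infty$ and $b_{n,+}\in z^{n+1}H^\infty$. Splitting off the last factor of $(a_n,b_n)$ gives
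\begin{equation}\label{layer}
\hat{b_n}(n)=a_n^*(0)F_n .
\end{equation}
The factorization $(a,b)=(a_n,b_n)(a_{n,+},b_{n,+})$ yields
\begin{equation}\label{RH}
a^*=a_n^*a_{n,+}^*-b_n^*b_{n,+},\qquad
a_{n,+}^*=a_na^*+b_n^*b,\qquad
b_{n,+}=a_n^*b-b_na^* .
\end{equation}

For $g\in L^\infty(\T)$ put
\[
\sigma_n=a_n+gb_n^*,\qquad \tau_n=b_n-ga_n^*,\qquad h=b-a^*g .
\]
By \eqref{RH} and $|a_n|^2+|b_n|^2=1$,
\begin{equation}\label{ident}
a_{n,+}^*=a^*\sigma_n+hb_n^*,\qquad
b_{n,+}=ha_n^*-a^*\tau_n,\qquad
a_n^*\sigma_n+b_n^*\tau_n=1 .
\end{equation}
We call $g$ a \emph{symbol of $F$ at $n$} if $\sigma_n\in H^\infty$ and $\tau_n\in z^{n+1}H^\infty$. This property involves only $(F_k)_{k\le n}$. It is preserved when an element of $z^{n+1}H^\infty$ is added to $g$. Moreover, a symbol at $n$ is a symbol at every smaller index, because
\[
\sigma_{n-1}=\frac{\sigma_n+\overline{F_n}z^{-n}\tau_n}{\sqrt{1+|F_n|^2}},\qquad
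\tau_{n-1}=\frac{\tau_n-F_nz^n\sigma_n}{\sqrt{1+|F_n|^2}} .
\]

\section{Proof of Theorem \ref{main}}\label{s:main}

\subsection{A one-sided Baxter theorem}
If $\sum_{n<0}|F_n|w(n)<\infty$, then (N4) and a geometric series show that
\begin{equation}\label{tail}
b_n\in A_w\quad\text{and}\quad 1/a_n^*\in A_w\cap H^\infty\quad\text{for all sufficiently negative }n .
\end{equation}

\begin{lemma}\label{oneside}
Let $g$ be a symbol of $F\in\ell^2(\Z)$ at some index. Then $\sum_{n<0}|F_n|w(n)<\infty$ if and only if $P_{<0}g\in A_w$.
\end{lemma}

\begin{proof}
If the sum is finite, then $g-b_n/a_n^*=-\tau_n/a_n^*\in z^{n+1}H^\infty$ for sufficiently negative $n$. So $P_{<0}g\in A_w$ by \eqref{tail}.

Conversely, let $P_{<0}g\in A_w$. Choose $N$ such that $g$ is a symbol at $N$ and $\delta:=\|P_{\le N}g\|_{A_w}<1$. We may replace $g$ by $P_{\le N}g$, and then $\|g\|_\infty\le\delta$. For $n\le N$ we have $P_{\le n}\tau_n=0$ and $P_{>0}\sigma_n^*=0$, that is,
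\[
b_n=P_{\le n}(ga_n^*),\qquad a_n^*=a_n^*(0)-P_{>0}(g^*b_n) .
\]
The operator $K_nf=P_{\le n}(gP_{>0}(g^*f))$ has norm at most $\delta^2$ on $L^2(\T)$. Hence
\[
\frac{b_n}{a_n^*(0)}=\sum_{j\ge0}(-K_n)^jP_{\le n}g .
\]
Let $\gamma(k)=|\hat g(k)|$ and $\check\gamma(k)=\gamma(-k)$. We take the $n$th Fourier coefficient, pass to absolute values and drop the projections. By \eqref{layer},
\[
|F_n|\le\sum_{j\ge0}\big((\gamma*\check\gamma)^{*j}*\gamma\big)(n),\qquad n\le N .
\]
Therefore $\sum_{n\le N}|F_n|w(n)\le\sum_{j\ge0}\delta^{2j+1}<\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{crit}}
Put $X_w=H^\infty+a^*A_w$. This space is invariant under multiplication by $z$. It is also invariant under multiplication by $z^{-1}$, since $a^*(0)\ne0$ and so every $h\in H^\infty$ is a constant multiple of $a^*$ plus an element of $zH^\infty$.

\emph{Sufficiency.} Let $a^*$ be almost outer, and let $b=h+a^*g$ with $h\in H^\infty$ and $g\in A_w$. Let $F\in\ell^2(\Z)$ have NLFT $(a,b)$. We correct $g$ to a symbol of $F$.

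By (N1), $\|a_n^*-1\|_2^2\le2-2a_n^*(0)\to0$ as $n\to-\infty$. Fix $N<0$ such that $a_N^*$ does not vanish at the finitely many zeros of $\Theta$. The origin is not one of these zeros. The first two identities in \eqref{ident} show that
\begin{equation}\label{divis}
a^*\sigma_N\in H^\infty,\qquad z^{-N-1}a^*\tau_N\in H^\infty .
\end{equation}
So $\sigma_N$ and $\tau_N$ extend meromorphically to $\D$, and the third identity holds there.

Let $q$ be the sum of the principal parts of $\tau_N/a_N^*$ at the zeros of $\Theta$. Then $q\in A_w$ and $a^*q\in H^\infty$. Replace $g$ by $g+q$ and $h$ by $h-a^*q$. This preserves \eqref{divis} and replaces $\tau_N$ by $\tau_N-qa_N^*$, which has no poles at the zeros of $\Theta$. The new $\sigma_N=(1-b_N^*\tau_N)/a_N^*$ has no poles there either. Thus $\Theta$ divides both functions in \eqref{divis}. As $\sigma_N$ and $\tau_N$ are bounded on $\T$, Smirnov's theorem shows that $g$ is a symbol of $F$ at $N$.

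Lemma \ref{oneside} gives $\sum_{n<0}|F_n|w(n)<\infty$. By the reflection in (N1), the hypothesis $b^*\in X_w$ gives the same for $n>0$.

\emph{Necessity of $b,b^*\in X_w$.} Let $F\in\ell^1_w$ have NLFT $(a,b)$, and take $n$ as in \eqref{tail}. By \eqref{RH},
\begin{equation}\label{decomp}
b=h+a^*g,\qquad h=\frac{b_{n,+}}{a_n^*}\in z^{n+1}H^\infty,\qquad g=\frac{b_n}{a_n^*}\in A_w .
\end{equation}
Hence $b\in X_w$, and $b^*\in X_w$ by reflection.

\emph{Necessity of the condition on $\Theta$.} Assume that all $\ell^2$ preimages of $(a,b)$ are in $\ell^1_w$, and let $F$ be one of them. After a shift, \eqref{decomp} holds with $n=-1$. The functions $h$ and $a^*$ are continuous on $\overline\D$. By \eqref{RH}, a common zero of them would be a common zero of $b_{-1,+}$ and $a_{-1,+}^*$ in $\overline\D$, which (N2) forbids. So for small $\epsilon>0$ the functions $\tilde h=h-\epsilon D$ and $\tilde g=g+\epsilon\Theta^*$ satisfy
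\begin{equation}\label{corona}
b=\tilde h+a^*\tilde g,\qquad \inf_{\D}\big(|\tilde h|+|a^*|\big)>0 .
\end{equation}
We construct a preimage of $(a,b)$ with symbol $\tilde g$.

Let $\tilde a^*$ be outer and positive at $0$, with $|\tilde a|^2=(1+|\tilde g|^2)^{-1}$. By (N3), $(\tilde a,\tilde g\tilde a^*)$ is the NLFT of some $\tilde F\in\ell^2(\Z)$. Let $\sigma,\tau$ be the functions $\sigma_{-1},\tau_{-1}$ formed from $\tilde F$ and $\tilde g$. By \eqref{ident} with $h=0$,
\[
\sigma=\tilde a_{-1,+}^*/\tilde a^*\in H^\infty,\qquad \tau=-\tilde b_{-1,+}/\tilde a^*\in H^\infty,\qquad \sigma(0)>0 .
\]
In particular, $\tilde g$ is a symbol of $\tilde F$ at $-1$.

Define $(c,d)=(\tilde a_{-1},\tilde b_{-1})^{-1}(a,b)$. The computation that gave \eqref{ident} now gives
\[
c^*=a^*\sigma+\tilde h\,\tilde b_{-1}^*,\qquad d=\tilde h\,\tilde a_{-1}^*-a^*\tau .
\]
Hence $c^*,d\in H^\infty$, and $c^*(0)>0$ because $\tilde b_{-1}^*(0)=0$. Solving this system, we find $a^*=\tilde a_{-1}^*c^*-\tilde b_{-1}^*d$ and $\tilde h=\tau c^*+\sigma d$. By \eqref{corona}, $c^*$ and $d$ have no common nonconstant inner factor. So by (N2), $(c,d)$ is the NLFT of an $\ell^2$ sequence on $[0,\infty)$.

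Joining this sequence to $(\tilde F_n)_{n<0}$ gives a preimage of $(a,b)$ with symbol $\tilde g$ at $-1$. It lies in $\ell^1_w$ by assumption. Lemma \ref{oneside} gives $P_{<0}\tilde g\in A_w$, and hence $\Theta\in A_w$. A continuous inner function is a finite Blaschke product. \qed

\subsection{The easy case}
By (N4), only the implication $a,b\in A_w\Rightarrow F\in\ell^1_w$ in Theorem \ref{main} needs proof. In case (a), $a^*$ is continuous on $\overline\D$ and has no zeros on $\T$. So it is almost outer and $a^*A_w=A_w$, and Proposition \ref{crit} applies.

\subsection{The difficult case}
Assume (b) and $a,b\in A_w$. Then $D\in A_w$ and $X_w=H^\infty+DA_w$. Since $b^*$ is also symmetric, it suffices to prove $b\in X_w$. Multiplying $b$ by a power of $z$, we may assume that $b=\lambda z^mb^*$ with $m\ge0$. Then
\begin{equation}\label{square}
b^2=\lambda z^m(1-DD^*) .
\end{equation}
Thus $b^2$ is analytic modulo $D$, and we look for an analytic square root.

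The zero set $Z\subset\T$ of $D$ is closed and has measure zero. We need two classical theorems on the disc algebra \cite[Chapter 6]{Hof}. By the Rudin--Carleson theorem, every continuous function on $Z$ extends to an element of the disc algebra. By the Beurling--Rudin theorem, since $D$ is outer, its polynomial multiples are dense in the ideal of functions vanishing on $Z$.

On $Z$ we have $|b|=1$, and $b|_Z$ has a continuous logarithm because $Z\ne\T$. Choose $Q$ in the disc algebra with $e^Q=b$ on $Z$. By \eqref{square}, $e^{2Q}-\lambda z^m$ vanishes on $Z$. So there is a polynomial $p$ with
\[
\big|e^{-2Q}(\lambda z^m+Dp)-1\big|<1\quad\text{on }\overline\D .
\]
Using the principal branch, set
\[
h=e^Q\sqrt{e^{-2Q}(\lambda z^m+Dp)} .
\]
This function lies in the disc algebra, has no zeros, and equals $b$ on $Z$. Also $h^2=\lambda z^m+Dp\in A_w$. Take a trigonometric polynomial $T$ with $|h/T-1|<1/4$ on $\T$. Then $h=T\sqrt{h^2/T^2}$, so $h\in A_w$ by the Wiener--L\'evy theorem.

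By \eqref{square}, $h^2-b^2=D(p+\lambda z^mD^*)\in DA_w$. The function $S=|h+b|^2+|D|^2\in A_w$ has no zeros, because $h+b=2b$ on $Z$. Therefore
\[
h-b=\frac{(h^2-b^2)(h+b)^*+(h-b)DD^*}{S}\in DA_w .
\]
So $b\in X_w$, and Theorem \ref{main} is proved. \qed

The condition on the inner factor cannot be dropped from case (b). Let $\Theta$ be the Blaschke product with zeros $1-2^{-j}$, $j\ge1$, and $\Theta(0)>0$. Put $a^*=(1-z)\Theta/2$ and $b=(1+z)/2$. Since $|\Theta'(z)|\lesssim|1-z|^{-1}$ on $\T$, the function $a$ is Lipschitz, so $a,b\in A$. The pair is an NLFT by (N2), and $b$ is symmetric. By Proposition \ref{crit}, it has a preimage outside $\ell^1$.

\subsection{Proof of Proposition \ref{fail}}
The next lemma reduces our problem to a linear one. It is a Wiener algebra analog of asking for the range of a co-analytic Toeplitz operator, as in \cite{McC}.

\begin{lemma}\label{linear}
Let $v,w$ be strong Beurling weights. Let $D\in H^\infty$ be outer with $D(0)>0$, and write $1/D=\sum_{k\ge0}c_kz^k$ in $\D$. Consider the condition
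\begin{equation}\label{cond}
\sup_{n\ge1}\frac1{w(n)}\sum_{k=0}^{n-1}|c_k|\,v(n-k)<\infty .
\end{equation}
\begin{itemize}
\item[(a)] Condition \eqref{cond} holds if and only if $A_w\subset H^\infty+DA_v$.
\item[(b)] If \eqref{cond} fails, $|D|^2\in A_w$ and $\|D\|_\infty<1$, then there is $F\in\ell^2(\Z)\setminus\ell^1_v$ with $a^*=D$ and $b\in A_w$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $g_n=\sum_{k<n}c_kz^{k-n}$. Then $z^{-n}-Dg_n\in H^\infty$, and \eqref{cond} says that $\|g_n\|_{A_v}\lesssim w(n)$. If this holds and $f\in A_w$, then $g=\sum_{n\ge1}\hat f(-n)g_n$ converges in $A_v$, and $f-Dg\in H^\infty$.

Conversely, assume the inclusion. For each $f\in A_w$ there is $g\in P_{<0}A_v$ with $f-Dg\in H^\infty$, and it is unique by Smirnov's theorem. The linear map $f\mapsto g$ has a closed graph, so it is bounded. Applying it to $z^{-n}$ gives \eqref{cond}.

(b) By (a), some $f\in A_w$ lies outside the linear space $H^\infty+DA_v$. We may take $f$ real and so small that $|D|^2+f^2<1$ on $\T$. The functions
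\[
b_\pm=\sqrt{1-|D|^2-f^2}\pm if
\]
belong to $A_w$ and satisfy $|D|^2+|b_\pm|^2=1$. Their difference is $2if$, so one of them, call it $b$, is not in $H^\infty+DA_v$. Apply (N3) and Proposition \ref{crit} to $(D^*,b)$.
\end{proof}

Let $D$ be as in Proposition \ref{fail}, and suppose that \eqref{cond} holds with $v=w$ and supremum $C$. For $0<r<1$ the series $\sum w(n)r^n$ converges, and
\[
\Big(\sum_{k\ge0}|c_k|r^k\Big)\Big(\sum_{n\ge1}w(n)r^n\Big)\le C\sum_{n\ge1}w(n)r^n .
\]
Hence $|1/D|\le C$ in $\D$. This is impossible, since $D$ is continuous on $\overline\D$ and has a zero. So Lemma \ref{linear}(b) applies. \qed

\section{Proof of Theorem \ref{threshold}}\label{s:threshold}

\subsection{Flat functions}
If $t\omega'(t)$ is bounded, then $\omega(t)=O(\log t)$ and both series converge. When constructing counterexamples, we may add $t^{1/4}$ to $\omega$, since this shrinks $A_w$ and preserves the convergence of either series. So we assume throughout that $t\omega'(t)\to\infty$. Then $w$ grows faster than every power, and $A_w\subset C^\infty$.

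Put $M_s=\sup_{t>0}t^se^{-\omega(t)}$. For each large integer $k$, choose $t_k$ with $t_k\omega'(t_k)=k$. These numbers increase to infinity. Since $t\omega'(t)$ is nondecreasing, we have $M_k=t_k^ke^{-\omega(t_k)}$.

A smooth function is \emph{flat} at a point if it vanishes there with all its derivatives. If $\phi\in A_w$ is flat at $1$, Taylor's formula gives $|\phi(e^{ix})|\le\|\phi\|_{A_w}M_k|x|^k/k!$. As $k!\ge(k/e)^k$, it follows that
\begin{equation}\label{flat}
|\phi(e^{ix})|\le\|\phi\|_{A_w}e^{-k-\omega(t_k)}\qquad\text{for }|x|\le e^{-2}\omega'(t_k) .
\end{equation}

\subsection{The divergent case}
We first show, in both parts, that $a^*$ is almost outer and that
\begin{equation}\label{poly}
|D|\gtrsim|p|\ \text{ on }\T\ \text{ for a nonzero polynomial }p\text{ with all its zeros on }\T .
\end{equation}

\emph{Part (a).} Assume \eqref{sumA} and $a\in A_w$. We recall the classical argument that $a^*$ is nowhere flat; see \cite{Car,Sod}. Suppose, after a rotation, that it is flat at $1$. Then
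\[
f(x)=\sum_{n\ge0}\hat{a^*}(n)\cos(x\sqrt n)
\]
is flat at $0$, and $|f^{(j)}|\le\|a\|_{A_w}M_{j/2}$ on $\R$. The Denjoy--Carleman theorem \cite[Chapter V]{Kat} says that such a function vanishes identically if
\[
\int_1^\infty\frac{\log T(r)}{r^2}\,dr=\infty,\qquad T(r)=\sup_j\frac{r^j}{M_{j/2}} .
\]
For large $k$ and $t_k\le t\le t_{k+1}$ we have $\omega(t)-\omega(t_k)\le(k+1)\log(t/t_k)$. Hence
\[
\log T(\sqrt t)\ge\log(t^k/M_k)\ge\omega(t)-\log t ,
\]
and the integral diverges by \eqref{sumA}. So $f=0$, which forces $a^*=0$, a contradiction.

The function $a^*\in C^\infty(\overline\D)$ therefore has only zeros of finite order in $\overline\D$. These are isolated, hence finite in number. So $a^*$ is a polynomial times a zero-free element of the disc algebra. In particular it is almost outer, and \eqref{poly} holds.

\emph{Part (b).} Assume \eqref{sumB} and $b\in A_w$. The function $\phi=|D|^2=1-|b|^2$ lies in $A_w$, and $\log\phi\in L^1$. Suppose that $\phi$ is flat at some point. By \eqref{flat}, the set where $\log(\|\phi\|_{A_w}/\phi)\ge k$ has measure $\gtrsim\omega'(t_k)=k/t_k$. Hence $\sum k/t_k<\infty$. Summation by parts gives
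\[
\int_{t_{k_0}}^\infty\omega'(t)^2dt\le\sum_{k\ge k_0}(k+1)^2\Big(\frac1{t_k}-\frac1{t_{k+1}}\Big)\lesssim1+\sum_{k\ge k_0}\frac k{t_k}<\infty .
\]
By Hardy's inequality, $\int_1^\infty(\omega(t)/t)^2dt<\infty$, contrary to \eqref{sumB}. So $\phi$ has finitely many zeros, each of finite order, and \eqref{poly} holds.

\emph{Conclusion.} By \eqref{poly} and Smirnov's theorem, $p/D\in H^\infty$. With $m=\deg p$, we get $|1/D(z)|\lesssim(1-|z|)^{-m}$. Cauchy's estimate bounds the Taylor coefficients of $1/D$ by $|c_k|\lesssim(1+k)^m$. For $0<\theta<1$ and $v=w^\theta$,
\[
\sum_{k<n}|c_k|v(n-k)\lesssim n^{m+1}w(n)^\theta\lesssim w(n) .
\]
Lemma \ref{linear}(a) gives $b,b^*\in H^\infty+DA_v$, and Proposition \ref{crit} gives $F\in\ell^1_v$.

\subsection{The convergent case}
Put $\Omega=24\omega$ and $W=w^{24}$. It suffices to find an outer function $D$ such that
\begin{equation}\label{want}
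\phi=|D|^2\ \text{ belongs to }A_W\text{ and is flat at }1,
\end{equation}
and, for part (a), such that also $D\in A_W$.

Indeed, normalize $D$ so that $D(0)>0$ and $\|\phi\|_{A_W}<1$. By \eqref{flat} for the weight $W$, there are arbitrarily large $t$ with $\phi(e^{ix})\le e^{-24\omega(t)}$ for $|x|\le\eta:=2\omega'(t)$. For small $\eta$, this arc has harmonic measure at least $1/4$ at the point $e^{-\eta}$. Thus $|D(e^{-\eta})|\le e^{-3\omega(t)}$.

If \eqref{cond} held with $v\equiv1$, we would have $|c_k|\lesssim w(k)$. Concavity gives $\omega(k)\le\omega(t)+k\omega'(t)$, so
\[
e^{3\omega(t)}\le\frac1{|D(e^{-\eta})|}\lesssim e^{\omega(t)}\sum_{k\ge0}e^{-k\omega'(t)}\lesssim te^{\omega(t)} .
\]
This is false for large $t$. So Lemma \ref{linear}(b) supplies the counterexample. It remains to construct $D$.

\emph{Part (a).} Here we need the converse half of the quasianalyticity theorem, in a form that produces an outer function. The series in \eqref{sumA} converges, so $\int_\R\Omega(\xi^2)(1+\xi^2)^{-1}d\xi<\infty$. Hence there is an outer function $U$ in the upper half-plane with $|U(\xi)|=e^{-7\Omega(\xi^2)}$ on $\R$. Each $\xi^kU$ lies in $H^1$ of the half-plane and so has integral zero. Consequently
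\[
f(z)=\int_\R e^{-\xi^2(1-z)}U(\xi)\,d\xi,\qquad z\in\overline\D,
\]
is flat at $1$. If $f$ vanished identically, $U$ would be odd on $\R$, by uniqueness for the Laplace transform. It would then lie in $H^2$ of both half-planes and vanish. So $f\ne0$.

By concavity, $\Omega(n)\le\Omega(t)(1+n/t)$. For large $t$ this gives
\[
\|e^{-t(1-z)}\|_{A_{W^2}}=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}W(n)^2\le\exp\big(2\Omega(t)+t(e^{2\Omega(t)/t}-1)\big)\le e^{6\Omega(t)} ,
\]
and the norm is bounded for bounded $t$. Hence $f\in A_{W^2}$.

Write $f=ID$ with $I$ inner and $D$ outer. Since $P_{\ge n}D=P_{\ge n}(I^*P_{\ge n}f)$,
\[
|\hat D(n)|\le\|P_{\ge n}f\|_2\le\|f\|_{A_{W^2}}W(n)^{-2} .
\]
So $D\in A_W$. As $|D|=|f|$ on $\T$, \eqref{want} holds.

\emph{Part (b).} For $j\ge1$ define $s_j$ by $\Omega(s_j)=j$, and put $\epsilon_j=16ej/s_j$. The series in \eqref{sumB} converges, so
\[
\sum_{j\ge1}\frac j{s_j}=\int_{s_1}^\infty\Big(\sum_{j\le\Omega(t)}j\Big)\frac{dt}{t^2}\le\int_{s_1}^\infty\frac{\Omega(t)^2}{t^2}\,dt<\infty .
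\]
Let
\[
\phi(e^{ix})=\prod_{j\ge1}\frac{\sin^2x}{\sin^2x+\epsilon_j^2} .
\]
Since $\int_{-\pi}^\pi\log(1+\epsilon^2/\sin^2x)\,dx\lesssim\epsilon$, we have $\log\phi\in L^1$. Thus $\phi=|D|^2$ for an outer function $D$. Clearly $\phi$ vanishes to infinite order at $1$.

Let $x\in\R$ with $\sin x\ne0$, and let $\zeta$ be complex with $|\zeta-x|\le|\sin x|/4$. Then $|\sin\zeta-\sin x|\le|\sin x|/2$, so $\operatorname{Re}\sin^2\zeta>0$. At $\zeta$, the $j$th factor therefore has modulus at most $\min(1,4\epsilon_j^{-2}\sin^2x)$. By Cauchy's estimate, the derivative of order $2k$ of any partial product with at least $k$ factors is bounded on $\R$ by
\[
(2k)!\prod_{j\le k}(8/\epsilon_j)^2\le\prod_{j\le k}(16j/\epsilon_j)^2=\prod_{j\le k}(s_j/e)^2 .
\]
Take $k=\lfloor\Omega(|n|)\rfloor$, so that $s_j\le|n|$ for $j\le k$. Integrating by parts and passing to the limit, we get $|\hat\phi(n)|\le e^{-2k}\le e^2W(n)^{-2}$. Hence $\phi\in A_W$, and \eqref{want} holds. \qed

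\section{Proof of Theorem \ref{decay}}\label{s:decay}

In this section we view functions on $\T$ as functions of the angle $x$, and $|x-y|$ denotes distance on the circle.

\subsection{Smoothness of the outer factor}

\begin{lemma}\label{smooth}
Let $\alpha>1$ be a non-integer, and let $D$ be an outer function with $\phi=|D|^2\in C^\alpha$. Then for every $\gamma<(\alpha+1)/4$ we have $\|P_{>N}D\|_2\lesssim N^{-\gamma}$ for $N\ge1$.
\end{lemma}

This implies the first assertion of Theorem \ref{decay}. Decreasing $\alpha$, we may assume that it is not an integer. Then $|D|^2=1-|b|^2\in C^\alpha$, and we can choose $\beta+\frac12<\gamma<(\alpha+1)/4$. The Cauchy--Schwarz inequality on dyadic blocks gives $D\in A_{w_\beta}$, and hence $a\in A_{w_\beta}$. Also $b\in C^\alpha\subset A_{w_\beta}$, since $\alpha>\beta+\frac12$. Now Theorem \ref{main}(b) applies.

The proof of the lemma uses a local scale of the kind introduced by Fefferman and Phong \cite{FP}, a Marcinkiewicz integral, and Dyn'kin's pseudoanalytic extension \cite{Dyn}.

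\begin{proof}
Let $k=\lfloor\alpha\rfloor$. After scaling, $|\phi^{(j)}|\le1/2$ for $0\le j\le k$, and the $C^{\alpha-k}$ seminorm of $\phi^{(k)}$ is at most $1$. Put $\Lambda=\log(1/\phi)\ge0$. All constants below depend only on $\alpha$, $\gamma$ and an upper bound for $\int\Lambda$. The normalized outer functions associated with $\phi+\eta$ converge coefficientwise as $\eta\downarrow0$. By Fatou's lemma, we may thus assume $0<\phi\le1$. Then $D$ and $1/D$ are continuous on $\overline\D$.

Fix $0<\epsilon<1$ with $(1-\epsilon)(\alpha+1)/4\ge\gamma$, and put $R=N^{\epsilon-1}$.

\emph{Step 1: the local scale.} Let
\[
\rho(x)=\max_{0\le j\le k}|\phi^{(j)}(x)|^{1/(\alpha-j)}\in(0,1],
\]
so that $\phi\le\rho^\alpha$. Let $j$ attain the maximum at $x$. By Taylor's formula, there is $c=c(\alpha)\in(0,1)$ such that $|\phi^{(j)}|\ge\frac12\rho(x)^{\alpha-j}$ on $I_x=\{y:|y-x|\le c\rho(x)\}$. We claim that
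\[
|\{y\in I_x:\phi(y)\le t^\alpha\}|\lesssim t,\qquad t>0 .
\]
This is trivial for $t\ge\rho(x)/2$. For smaller $t$, the set is empty if $j=0$. If $j\ge1$, we use the sublevel set estimate \cite{CCW}: on an interval where $|\phi^{(j)}|\ge\lambda$, the set $\{|\phi|\le\delta\}$ has measure $\lesssim_j(\delta/\lambda)^{1/j}$. It gives the bound $(t^\alpha/\rho(x)^{\alpha-j})^{1/j}\le t$, and the claim follows. Integrating the distribution function, we obtain
\begin{equation}\label{local}
\int_{I_x}\log_+\frac{s^\alpha}{\phi(y)}\,dy\lesssim s,\qquad s>0 .
\end{equation}

\emph{Step 2: the good set.} Define
\[
\mu(x)=\int_\T\frac{\Lambda(y)\,dy}{(|x-y|+\rho(x))^2},\qquad
E=\{x:c\rho(x)\ge4R,\ R\mu(x)\le1\} .
\]
If $R\mu(x)>1$, then $\rho(x)\lesssim\sqrt R$. By Fubini's theorem, the integral of $\mu$ over $\{\lambda<\rho\le2\lambda\}$ is $\lesssim1/\lambda$. So the part of this set where $R\mu>1$ has measure $\lesssim R/\lambda$. Summing over dyadic $\lambda\lesssim\sqrt R$ and using $\alpha>1$, we get
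\begin{equation}\label{bad}
\int_{\T\setminus E}\phi\le\int_{\T\setminus E}\rho^\alpha\lesssim R^\alpha+\sum_\lambda R\lambda^{\alpha-1}\lesssim R^{(\alpha+1)/2} .
\end{equation}

Now let $x\in E$, $|x'-x|\le2R$ and $0<s\le R$. The number $-2\log|D(e^{ix'-s})|$ is the Poisson integral of $\Lambda$. On $I_x$ the Poisson kernel is $\lesssim1/s$, and $\Lambda\le\alpha\log(1/s)+\log_+(s^\alpha/\phi)$. By \eqref{local}, this interval contributes at most $\alpha\log(1/s)+O(1)$. Outside $I_x$ the kernel is $\lesssim s(|x-y|+\rho(x))^{-2}$, so the rest contributes $\lesssim s\mu(x)\le1$. Hence
\begin{equation}\label{good}
|D(e^{ix'-s})|\gtrsim s^{\alpha/2} .
\end{equation}

\emph{Step 3: extension to the disc.} Take a smooth function $0\le\chi\le1$ that equals $1$ on $E$, is supported in the open $2R$-neighborhood of $E$, and satisfies $|\chi^{(j)}|\lesssim_jR^{-j}$. By \eqref{bad}, $\|(1-\chi)D\|_2\lesssim N^{-\gamma}$. It remains to estimate $P_{>N}(\chi D)$.

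Fix an integer $m>\alpha/\epsilon$ and a smooth function $\kappa$ supported in $[-1,1]$ that equals $1$ on $[-\frac12,\frac12]$. For $s>0$ put
\[
\tilde\chi(x,s)=\kappa(s/R)\sum_{j=0}^m\chi^{(j)}(x)\frac{(is)^j}{j!},\qquad
\tilde\phi(x,s)=\sum_{n\in\Z}\hat\phi(n)\kappa(ns)e^{inx-ns},
\]
and write $\bar\partial=\partial_x+i\partial_s$. Direct computation gives $|\tilde\chi|\lesssim1$ and $|\bar\partial\tilde\chi|\lesssim s^mR^{-m-1}$. Moreover,
\[
\tilde\phi(x,s)=\int_\R\phi(x-sy)K(y)\,dy,\qquad
\bar\partial\tilde\phi(x,s)=\frac1s\int_\R\phi(x-sy)K_1(y)\,dy ,
\]
where the Schwartz functions $K$ and $K_1$ have Fourier transforms $\kappa(\xi)e^{-\xi}$ and $i\xi\kappa'(\xi)e^{-\xi}$. All moments of $K_1$ vanish, so Taylor's formula gives $|\bar\partial\tilde\phi|\lesssim s^{\alpha-1}$. Thus $\Phi=\tilde\chi\tilde\phi$ tends uniformly to $\chi\phi$ as $s\to0$, vanishes for $s\ge R$, and satisfies
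\[
|\bar\partial\Phi|\lesssim s^{\alpha-1}+s^mR^{-m-1} .
\]

Let $u$ be a polynomial with $u=P_{>N}u$ and $\|u\|_2=1$. Put $V(x,s)=(u/D)(e^{ix-s})$. Since $\bar\partial V=0$, we have $\frac d{ds}\int\Phi V\,dx=-i\int V\bar\partial\Phi\,dx$. On the circle, $\overline Du=\phi u/D$. We integrate in $s$, using \eqref{good} on the support of $\Phi$ and the bound $\int|u(e^{ix-s})|\,dx\lesssim e^{-Ns}$. This gives
\begin{align*}
\Big|\int_\T\chi\overline Du\,dx\Big|
&\lesssim\int_0^\infty\big(s^{\alpha-1}+s^mR^{-m-1}\big)s^{-\alpha/2}e^{-Ns}\,ds\\
&\lesssim N^{-\alpha/2}+N^{\alpha/2}(NR)^{-m-1}\lesssim N^{-\alpha/2} .
\end{align*}
By duality, $\|P_{>N}(\chi D)\|_2\lesssim N^{-\alpha/2}\le N^{-\gamma}$.
\end{proof}

\subsection{The endpoint counterexample}
Let $\alpha=4\beta+1$, $\eta=1/(4\beta+2)$ and $L(x)=\log(1/x)$. We parametrize the circle by $z=ie^{ix}$, which does not affect the moduli of Fourier coefficients. Choose a function $0\le\phi<1$ that is invariant under $z\mapsto1/z$, is smooth and positive away from $z=\pm i$, and satisfies $\phi(0)=0$ and
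\[
\phi(x)=x^\alpha L(x)^{-3/2},\qquad \phi(-x)=\exp\Big(-\frac1{xL(x)^{1+\eta}}\Big),\qquad 0<x\le x_0,
\]
for some small $x_0$. The rapid decay on the left will make the outer function oscillate on the right.

We have $\log\phi\in L^1$. We also have $\phi\in A_{w_\alpha}$. Indeed, near $x=0$ the left piece, extended by zero, is smooth. The right piece is a sum of smooth functions supported where $x\asymp2^{-j}$, with $m$th derivatives $O_m(j^{-3/2}2^{j(m-\alpha)})$. The $j$th of these has Fourier coefficients $O_m(j^{-3/2}2^{-j(\alpha+1)}(1+2^{-j}|n|)^{-m})$, so its norm in $A_{w_\alpha}$ is $O(j^{-3/2})$.

Thus $b=i\sqrt{1-\phi}\in A_{w_\alpha}$ is purely imaginary and even. Let $D$ be outer with $|D|^2=\phi$ and positive at the origin. By (N3), $(D^*,b)$ is the NLFT of some $F\in\ell^2(\Z)$. By (N4), it suffices to show that $D\notin A_{w_\beta}$.

On the circle $D=\sqrt\phi\,e^{i\psi}$, where $\psi$ is the conjugate function of $\frac12\log\phi$. For small $x>0$, up to a function that is smooth near $0$,
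\[
2\pi\psi(x)=-\int_0^{x_0}\frac{dy}{(x+y)\,yL(y)^{1+\eta}}+\mathrm{p.v.}\int_0^{x_0}\frac{\log\phi(y)}{x-y}\,dy .
\]
Fix $m\ge1$. The $m$th derivative of the first integral has size $\asymp_mx^{-m-1}L(x)^{-\eta}$. Indeed, this is the contribution of $y<x$, while $y>x$ contributes $O_m(x^{-m-1}L(x)^{-1-\eta})$.

In the second integral, split $\log\phi$ smoothly into a part supported where $y\asymp x$ and a part supported where $|y-x|\gtrsim x$. The former is $L(x)$ times a bump function at scale $x$. For the latter, differentiate the kernel and use $|\log\phi(y)|\lesssim L(y)$. Both contribute $O_m(x^{-m}L(x))$ to the $m$th derivative. Hence
\begin{equation}\label{phase}
|\psi^{(m)}(x)|\asymp_mx^{-m-1}L(x)^{-\eta}\qquad\text{as }x\downarrow0 .
\end{equation}

Let $\chi\ge0$ be a nonzero smooth function supported in $[1,2]$. For large $j$ put
\[
u_j(x)=\chi(2^jx)e^{i\psi(x)},\qquad\lambda_j=2^jj^{-\eta},\qquad N_j=2^j\lambda_j .
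\]
By \eqref{phase}, each derivative of $y\mapsto\psi(2^{-j}y)$ has size $\asymp\lambda_j$ on $[1,2]$. Van der Corput's second derivative estimate \cite[Chapter VIII]{Ste} gives $|\hat{u_j}(n)|\lesssim2^{-j}\lambda_j^{-1/2}$ for all $n$. For a suitable constant $C$, repeated integration by parts gives $|\hat{u_j}(n)|\lesssim_m2^{-j}\lambda_j^{-m}$ unless $N_j/C\le|n|\le CN_j$. Each $n$ satisfies the last condition for a bounded number of $j$. So with $\gamma_j=2^j\lambda_j^{1/2}N_j^\beta$,
\[
\sum_j\gamma_j|\hat{u_j}(n)|\lesssim(1+|n|)^\beta .
\]
Parseval's identity now yields
\begin{align*}
\sum_n(1+|n|)^\beta|\hat D(n)|
&\gtrsim\sum_j\gamma_j\Big|\int D\,\overline{u_j}\,dx\Big|
=\sum_j\gamma_j\int\chi(2^jx)\sqrt{\phi(x)}\,dx\\
&\asymp\sum_j2^{j(2\beta+\frac12-\frac\alpha2)}\,j^{-\eta(\beta+\frac12)-\frac34}
=\sum_j\frac1j=\infty .
\end{align*}
This completes the proof of Theorem \ref{decay}. \qed

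\end{document}
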